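# Conformal metrics on the ball with constant $Q$- and $T$-curvature: the critical dimension and all higher orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the conformal metrics on the unit ball $\mathbb B^N$, $N\ge3$, whose $Q$-curvature of order $2m\ge 4$ equals that of the sphere, whose boundary $T$-curvature of order $2m-1$ is a constant of the same sign, and whose boundary curvatures of lower odd order vanish. For each value of $T$ there is exactly one such metric up to Möbius transformations. It is nondegenerate and not Einstein. This holds for every order and dimension in which the GJMS operator exists, and includes the four-dimensional problem for the Chang–Qing curvatures. For $2m\le N$ we also prove Liouville theorems on the half-space, and we find the extremals of sharp Sobolev and Onofri inequalities containing both an interior and a trace norm.

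## 1. Introduction

### 1.1. Background and motivation

A conformal metric on the ball with constant scalar curvature and constant boundary mean curvature is a geodesic ball in a space form. This is a theorem of Escobar [Es]. Li and Zhu [LZ] proved the corresponding Liouville theorems on the half-space, including the exponential problem in dimension two. The same metrics are extremal for sharp inequalities that involve the Sobolev norm and the trace norm together; see Carlen–Loss [CL2] and Maggi–Villani [MV].

We study the analogous question for the GJMS operators $P_{2m}$ [GJMS]. Let $N\ge3$ and $m\ge2$, with $2m\le N$ if $N$ is even. With $s=m$, put
$$a=\frac N2-s,\qquad b=\frac N2+s,\qquad Q_0=\frac{\Gamma(b)}{\Gamma(a+1)},\qquad \Psi(u)=\begin{cases}e^{au}/a,&a\ne0,\\ u,&a=0.\end{cases}\tag{1.1}$$
The number $Q_0$ is the $Q$-curvature of $\mathbb S^N$. Write $X=(x,t)\in\mathbb R^N_+$. For the metric $g=e^{2u}|dX|^2$ the problem is
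$$\left\{\begin{aligned}&(-\Delta)^m\Psi(u)=Q\,e^{bu}&&\text{in }\mathbb R^N_+,\\ &\partial_t\Delta^j\Psi(u)=0,\quad 0\le j\le m-2,&&\text{on }\partial\mathbb R^N_+,\\ &-\partial_t(-\Delta)^{m-1}\Psi(u)=T\,e^{(b-1)u}&&\text{on }\partial\mathbb R^N_+.\end{aligned}\right.\tag{1.2}$$
The second line says that the double of $g$ is of class $C^{2m-2}$, and we then call the boundary *$m$-minimal*. In terms of conformally covariant boundary operators [Ca], the curvatures of orders $1,3,\dots,2m-3$ vanish. The other two lines define the $Q$- and $T$-curvatures of $g$. These notions do not depend on the half-space chart (Section 2.2), so they make sense on the ball.

For $m=2$ the condition is ordinary minimality. In dimension four, the setting in which Chang and Qing [CQ] introduced $T$-curvature, the problem with $Q=Q_0$ reads
$$\Delta^2u=6e^{4u}\ \text{ in }\mathbb R^4_+,\qquad \partial_tu=0,\quad \partial_t\Delta u=Te^{3u}\ \text{ on }\partial\mathbb R^4_+.\tag{1.3}$$
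This is the limit equation for boundary blow-up when $Q$ and $T$ are prescribed together. See [CD] for that problem and [HNSW] for the $Q$-flat case.

Problem (1.2) is well understood when one nonlinearity is absent. If $T=0$, reflection reduces it to the entire equation, treated in [Lin, WX, CLO, Li]. For $Q=0$ see Sun–Xiong [SX] and Ndiaye–Sun [NS], and see [AC, Ca] for the associated sharp trace inequalities.

With both nonlinearities present, the solutions are no longer explicit. The first classification is due to Sun, Wang and Zhang [SWZ], who treated finite-volume solutions for $m=2$ and $N\ge5$. They convert the problem into an integral system with kernels of fixed sign. Moving spheres centred on the boundary then gives radial symmetry on the ball, and the radial solutions are parametrized by their boundary value. To our knowledge the classification has been open for (1.3), for the Paneitz operator in dimension three, and for every $m\ge3$. We settle all these cases when $Q=Q_0$ and $T/Q_0>0$.

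### 1.2. Main results

We double the ball to a sphere, where the order need not be an integer. From now on
$$N\ge3,\qquad s>1,\qquad a\notin\{-1,-2,\dots\},$$
with the notation (1.1). Let $z=\xi_{N+1}$ on $\mathbb S^N$, and let $\Sigma=\{z=0\}$. Let $\omega$ and $\delta$ be the uniform probability measures on $\mathbb S^N$ and $\Sigma$. A function $f$ is identified with the distribution $f\omega$. It is *even* if it is invariant under $z\mapsto-z$, and *radial* if it depends only on $|z|$.

The operator $A=P_{2s}/Q_0$ acts on spherical harmonics of degree $j$ by
$$\Lambda_0=a,\qquad \Lambda_j=b\prod_{i=1}^{j-1}\frac{i+b}{i+a}\quad(j\ge1).\tag{1.4}$$
For the metric $e^{2\phi}g_{\mathbb S^N}$ and $\psi=\Psi(\phi)-\Psi(0)$, the doubled problem is
$$A\psi+1=\sigma_\phi:=e^{b\phi}\omega+c\,e^{(b-1)\phi}\delta .\tag{1.5}$$
When $s=m$, it corresponds to (1.2) with
$$Q=Q_0,\qquad c=\frac{2|\mathbb S^{N-1}|}{|\mathbb S^N|}\,\frac T{Q_0}.\tag{1.6}$$
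A *solution* of (1.5) means an even continuous distributional solution. The linearization in the unknown $\psi$ is
$$Ah=hW_\phi,\qquad W_\phi=b\,e^{2s\phi}\omega+c(b-1)e^{(2s-1)\phi}\delta.\tag{1.7}$$

**Theorem 1.1.** *For every $c>0$, equation (1.5) has exactly one radial solution $\phi_c$. Moreover:*

1. *Every solution equals $\phi_c\circ\Phi+\log|\Phi'|$, where $\Phi$ is a Möbius transformation preserving $\{z>0\}$ and $|\Phi'|$ is its conformal factor.*
2. *For $\phi=\phi_c$, the even continuous solutions of (1.7) are the linear combinations of*
$$h_i=e^{a\phi}(\xi_i-\nabla\xi_i\cdot\nabla\phi),\qquad 1\le i\le N.\tag{1.8}$$
3. *Suppose $a>-1$, and set*
$$\rho_c=e^{\phi_c}|_\Sigma,\qquad \mathcal V_c=\int e^{N\phi_c}\,d\omega,\qquad \nu_c=c\rho_c^{2s-1}.$$
*Then $e^{\phi_c}\le\rho_c$. The maps $c\mapsto\rho_c$ and $c\mapsto\mathcal V_c$ are decreasing homeomorphisms of $(0,\infty)$ onto $(0,1)$. The map $c\mapsto\nu_c$ is continuous and strictly increasing, and tends to $0$ as $c\to0$.*

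For integer orders this has the following geometric form.

**Corollary 1.1.** *Let $N\ge3$ and $m\ge2$, with $2m\le N$ if $N$ is even, and let $T/Q_0>0$. Up to Möbius transformations, $\overline{\mathbb B^N}$ carries exactly one smooth conformal metric with $Q$-curvature $Q_0$, $T$-curvature $T$ and $m$-minimal boundary. This metric is not Einstein.*

Next we drop the regularity at the point at infinity. Let
$$\mathcal S(X)=\Big(\frac{1-|X|^2}{1+|X|^2},\frac{2X}{1+|X|^2}\Big),\qquad J(X)=\frac2{1+|X|^2},\qquad u_c=\phi_c\circ\mathcal S+\log J.$$

**Theorem 1.2.** *Let $4\le2m\le N$, $Q=Q_0$ and $T>0$, and let $u\in C^{2m}(\overline{\mathbb R^N_+})$ solve (1.2). If $2m=N$, assume also that*
$$e^{Nu}\in L^1(\mathbb R^N_+),\qquad e^{(N-1)u(\cdot,0)}\in L^1(\mathbb R^{N-1}),\qquad u(X)=o(|X|^2).\tag{1.9}$$
*Then, with $c$ as in (1.6), there are $\varepsilon>0$ and $x_0\in\mathbb R^{N-1}$ such that*
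$$u(x,t)=u_c\Big(\frac{x-x_0}\varepsilon,\frac t\varepsilon\Big)-\log\varepsilon.$$

**Remark 1.1.** Nothing is assumed at infinity when $2m<N$. When $2m=N$, the growth condition in (1.9) is the one used for $T=0$ in [Lin, WX].

Finally, these metrics are the extremals of sharp inequalities.

**Theorem 1.3.** *Let $c>0$.*

1. *If $a>0$, every even $w\in H^s(\mathbb S^N)$ satisfies*
$$\frac1a\langle Aw,w\rangle\ge\mathcal V_c^{2s/N}\|w\|^2_{L^{N/a}(\omega)}+\nu_c\|w\|^2_{L^{(N-1)/a}(\delta)}.\tag{1.10}$$
*Equality holds exactly for the multiples of $e^{a\phi}$, where $\phi$ solves (1.5).*
2. *If $a=0$, then $\theta:=\nu_c=1-\mathcal V_c$. On even functions in $H^{N/2}(\mathbb S^N)$, the functional*
$$I_\theta(\phi)=\frac12\langle A\phi,\phi\rangle+\int\phi\,d\omega-\frac{1-\theta}N\log\int e^{N\phi}d\omega-\frac\theta{N-1}\log\int e^{(N-1)\phi}d\delta$$
*attains its minimum exactly at the solutions of (1.5), up to additive constants.*

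**Remark 1.2.** By Theorem 1.1(3), the ratio of the two coefficients in (1.10) takes each positive value once, and $\theta$ takes each value in $(0,1)$ once. The two families join the inequalities of Lieb [Lb] and Beckner [Be] to the sharp trace inequalities.

### 1.3. Remarks on the method and organization

The overall scheme comes from [SWZ], and the moving spheres argument follows [LZ, Li]. The radial analysis of [SWZ] is specific to order four. There, once the boundary value is fixed, the Hamiltonian leaves a single shooting parameter. For order $2m$ it leaves $m-1$.

We replace shooting by three arguments.

- Moving spheres also shows that the Jacobi field $h_1$ is positive on a hemisphere. When $a>-1$, a Perron–Frobenius comparison then shows that a radial solution is largest on $\Sigma$.
- In the same range, $\Lambda_j$ is a convex function of the $j$-th Laplace eigenvalue. Together with the first fact, this makes the problem with prescribed boundary value strictly convex.
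- When $a<-1$, the low even modes have a favourable sign, and the remaining modes can be summed.

The positivity of $c$ is used throughout. We make no claim when $Q$ or $T$ has the opposite sign.

Section 2 contains the kernels and the spectral estimate. Section 3 reduces the problem to radial solutions, and Section 4 constructs them for $a>-1$. The classification is completed in Section 5, and Theorem 1.3 is proved in Section 6. Quoted results are stated in Appendix A.

**Notation.** We write $\Pi=\{t=0\}\subset\mathbb R^N$, with Lebesgue measure $dx$. On the sphere, $D=\{\xi_1>0\}$ and $\Omega=\{\xi_1>0,\ z>0\}$. The rotation field $z\partial_{\xi_1}-\xi_1\partial_z$ is denoted by $\mathcal R$.

## 2. Preliminaries

### 2.1. Green functions

Let $k(r)=\Psi(-\log r)$. Since $k'(r)=-r^{-a-1}$, the function $k$ is strictly decreasing, and it is strictly convex if $a>-1$. Define
$$\mathcal G\sigma(\xi)=\frac1Z\int k(1-\xi\cdot\eta)\,d\sigma(\eta),\qquad Z=\int(1-\xi\cdot\eta)^{-a}\,d\omega(\eta).$$
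By the Funk–Hecke formula (cf. [Be]), $\mathcal G$ acts on harmonics of degree $j$ by $1/\Lambda_j$ whenever $\Lambda_j\neq0$. So (1.5) is equivalent to
$$\Psi(\phi)=\mathcal G\sigma_\phi\quad(a\neq0),\qquad\quad \phi=\mathcal G\sigma_\phi+\text{const},\ \ \sigma_\phi(\mathbb S^N)=1\quad(a=0).\tag{2.1}$$

The gradient of the kernel is $O(|\xi-\eta|^{-2a-1})$, and $2a+1<N-1$ because $s>1$. Hence $(f_0,f_1)\mapsto\mathcal G(f_0\omega+f_1\delta)$ is bounded from $L^\infty\times L^\infty$ to $C^1(\mathbb S^N)$. By the trace theorem it also maps into $H^s$. In particular, solutions belong to $C^1$, and $\psi\in H^s$.

Put $u=\phi\circ\mathcal S+\log J$ and
$$\mu_u=\kappa_0e^{bu}dX+\kappa_1e^{(b-1)u}dx,\qquad \kappa_0=\frac{2^a}{Z|\mathbb S^N|},\qquad \kappa_1=\frac{2^ac}{Z|\mathbb S^{N-1}|}.$$
Since $1-\mathcal S(X)\cdot\mathcal S(Y)=\frac12J(X)J(Y)|X-Y|^2$, equation (2.1) becomes
$$\begin{aligned}\Psi(u(X))&=\int k(|X-Y|^2)\,d\mu_u(Y)&&(a\ne0),\\ u(X)&=\int\log\frac{1+|Y|^2}{|X-Y|^2}\,d\mu_u(Y)+\text{const},\quad \mu_u(\mathbb R^N)=1&&(a=0).\end{aligned}\tag{2.2}$$
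The same change of variables shows that (1.5) is invariant under the transformations in Theorem 1.1(1).

For densities odd in $\xi_1$, the operator $\mathcal G$ acts on $D$ with the symmetric kernel
$$K_1(\xi,\eta)=Z^{-1}[k(r)-k(r+r_1)]>0,\qquad r=1-\xi\cdot\eta,\quad r_1=2\xi_1\eta_1.$$
For densities odd in both $\xi_1$ and $z$, it acts on $\Omega$ with the kernel
$$K_2(\xi,\eta)=Z^{-1}[k(r)-k(r+r_1)-k(r+r_2)+k(r+r_1+r_2)],\qquad r_2=2\xi_{N+1}\eta_{N+1}.$$

**Lemma 2.1.** *If $a>-1$, then $0<K_2<K_1$ on $\Omega\times\Omega$ off the diagonal, and $\mathcal R\mathcal G\delta\ge0$ on $\Omega$.*

*Proof.* The first assertion holds because $k$ is strictly convex and strictly decreasing. With $y=\sqrt{1-z^2}$,
$$\mathcal G\delta=\frac1{2Z}\int[k(1-y\eta_1)+k(1+y\eta_1)]\,d\delta(\eta),$$
which is nondecreasing in $y$ by convexity. Finally, $\mathcal Rf=-\xi_1f'(z)$ for a function $f(z)$. ∎

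### 2.2. Doubling across the boundary

Let $F\in C^{2m}(\overline{\mathbb R^N_+})$ be extended evenly, and put $g_j=\partial_t\Delta^jF(\cdot,0^+)$. In the sense of distributions,
$$\Delta^mF=\{\Delta^mF\}+2\sum_{j=0}^{m-1}\Delta^{m-1-j}(g_j\,dx),$$
where the braces denote the pointwise derivative. Where $g_j\ne0$, the $j$-th term has transversal order exactly $2(m-1-j)$. So the right side is a measure precisely when $g_0=\dots=g_{m-2}=0$.

Consequently, under (1.6), problem (1.2) is equivalent to
$$(-\Delta)^m\Psi(u)=Q_0e^{bu}dX+2Te^{(b-1)u}dx=\frac{Q_0}{\kappa_0}\mu_u\quad\text{in }\mathbb R^N.\tag{2.3}$$
Identify the ball conformally with the upper hemisphere. By the covariance of $P_{2m}$, the metrics in Corollary 1.1 correspond exactly to the solutions of (1.5) that are smooth on $\{z\ge0\}$.

Every radial solution has this smoothness when $s=m$. In $\{z>0\}$ this is elliptic regularity. Near $z=0$, the function $\psi$ solves a nonsingular linear ODE on $z>0$. Its right side is a smooth function of $\psi$ and is continuous up to $z=0$, so a bootstrap applies.

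### 2.3. A spectral estimate

Let $\mathcal H_0$ be the space of radial functions in $H^s(\mathbb S^N)$ that vanish on $\Sigma$.

**Lemma 2.2.** *If $a>-1$, there is $\epsilon>0$ such that*
$$\langle Ah,h\rangle\ge b\int h^2d\omega+\epsilon\|h\|_{H^s}^2\qquad\text{for all }h\in\mathcal H_0.$$

*Proof.* Let $E_j=j(j+N-1)$. By (1.4),
$$d_j:=\frac{\Lambda_{j+1}-\Lambda_j}{E_{j+1}-E_j}=\frac{2s\Lambda_{j+1}}{(j+b)(2j+N)}>0.$$
With $y=j+N/2$,
$$\frac{d_{j+1}}{d_j}=\frac{y(y+s)}{(y+1)(y+1-s)}=1+\frac{(s-1)(2y+1)}{(y+1)(y+1-s)}>1.$$
Fix $d\in(d_0,d_1)$. Since $\Lambda_1=b$ and $E_1=N$, the number $\Lambda_j-b-d(E_j-N)$ is positive for $j\ne1$. It is therefore at least a positive multiple of $(1+j)^{2s}$, because $s>1$.

Radial functions have no component of degree one. Hence
$$\langle Ah,h\rangle-b\int h^2d\omega\ge d\int(|\nabla h|^2-Nh^2)\,d\omega+\epsilon\|h\|^2_{H^s}.$$
The integral on the right is nonnegative, since $N$ is the first Dirichlet eigenvalue of a hemisphere. ∎

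## 3. The method of moving spheres

Call an even function $u\in C(\mathbb R^N)$ *admissible* if it satisfies (2.2) and, when $a\le0$, the corresponding $\phi$ extends continuously to $\mathbb S^N$. Every solution of (1.5) gives an admissible function. By the kernel estimate in Section 2.1, admissible functions are $C^1$.

### 3.1. From the differential equation to the integral equation

**Proposition 3.1.** *Under the hypotheses of Theorem 1.2, the even extension of $u$ is admissible.*

*Proof.* Equation (2.3) holds. A fundamental solution of $(-\Delta)^m$ is $\kappa_0Q_0^{-1}k(|X|^2)$; the constant can be read off from the case $c=0$, $u=\log J$. Let $0\le\eta\le1$ be a cutoff equal to $1$ on $B_1$ and supported in $B_2$, and put $\eta_R=\eta(\cdot/R)$.

*Case $a>0$.* We use the test function method, as in [CDM]. Fix an integer $q\ge b$ and let $I=\int\eta_R^q\,d\mu_u$. By (2.3) and Hölder's inequality,
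$$I\le CR^{-2m}\int e^{au}\eta_R^{qa/b}\,dX\le CR^{2ma/b}I^{a/b}.$$
Thus $\mu_u(B_R)\le CR^a$. It follows that the potential in (2.2) converges. It also follows that the averages over $B_R$ of this potential and of $e^{au}$ are $O(R^{-a})$. The difference of the two sides of (2.2) is polyharmonic, so it vanishes by interior estimates.

*Case $a=0$.* Let $\Theta=\mu_u(\mathbb R^N)\in(0,\infty)$, and let $v$ be the integral in (2.2). Then $v\ge-\Theta\log(1+|X|^2)$, and the average of $|v|$ over $B_R$ is $O(\log R)$. By (1.9) and interior estimates, the polyharmonic function $u-v$ is affine. It is constant because $e^{Nu}$ is integrable. Hence
$$\nabla u(X)=-2\int\frac{X-Y}{|X-Y|^2}\,d\mu_u(Y).$$

We find $\Theta$ by a Pohozaev argument, as in [Xu]. The fields $V_R=\eta_R(X)X$ are uniformly Lipschitz and tangent to $\Pi$. Integration by parts in $\mathbb R^N$ and in $\Pi$ gives $\int V_R\cdot\nabla u\,d\mu_u\to-\Theta$. On the other hand, by dominated convergence,
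$$\int V_R\cdot\nabla u\,d\mu_u=-\iint\frac{(V_R(X)-V_R(Y))\cdot(X-Y)}{|X-Y|^2}\,d\mu_u\,d\mu_u\to-\Theta^2.$$
So $\Theta=1$, and (2.1) holds away from the point $\mathcal S(\infty)$.

To remove this point we argue as in [BM]. Let $\sigma'$ be the restriction of $\sigma_\phi$ to a small cap around it, with mass $\epsilon$. The remainder has bounded densities. Jensen's inequality gives
$$e^{2N\mathcal G\sigma'(\xi)}\le\epsilon^{-1}\int(1-\xi\cdot\eta)^{-2N\epsilon}d\sigma'(\eta).$$
For small $\epsilon$ the right side is integrable with respect to both $\omega$ and $\delta$. So both densities of $\sigma_\phi$ are square integrable, and $\mathcal G\sigma_\phi$ is continuous on $\mathbb S^N$. ∎

### 3.2. Reduction to radial solutions

**Proposition 3.2.** *Let $c>0$ and let $u$ be admissible. After a dilation and a translation along $\Pi$, the corresponding $\phi$ is a radial solution of (1.5). Moreover, for every radial solution, the functions $h_i$ in (1.8) solve (1.7), and $h_1>0$ on $D$.*

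For $x_0\in\Pi$ and $\lambda>0$, define
$$u_{x_0,\lambda}(X)=u\Big(x_0+\frac{\lambda^2(X-x_0)}{|X-x_0|^2}\Big)+2\log\frac\lambda{|X-x_0|}.$$
Let $\bar\lambda(x_0)$ be the supremum of those $\lambda'$ such that $u_{x_0,\lambda}\le u$ outside $B_\lambda(x_0)$ for all $\lambda<\lambda'$. Put
$$u_\infty=\liminf_{|X|\to\infty}\big(u(X)+2\log|X|\big).$$
If $a\le0$, then $u_\infty$ is finite by admissibility. If $a>0$, then $u_\infty>-\infty$ by (2.2) and Fatou's lemma.

**Lemma 3.1.** *We have $\bar\lambda(x_0)>0$. If $\bar\lambda(x_0)<\infty$, then $u_{x_0,\bar\lambda(x_0)}\equiv u$.*

*Proof.* Take $x_0=0$ and write $u_\lambda=u_{0,\lambda}$. Split (2.2) at $|Y|=\lambda$ and invert the inner part. When $a=0$, use also that $\mu_u$ has mass one. This gives
$$\Psi(u(X))-\Psi(u_\lambda(X))=\int_{|Y|>\lambda}\big[k(|X-Y|^2)-k(|X-Y|^2+e_\lambda)\big]\,d(\mu_u-\mu_{u_\lambda})(Y),\tag{3.1}$$
where $e_\lambda=\lambda^{-2}(|X|^2-\lambda^2)(|Y|^2-\lambda^2)$. The bracket is positive for $|X|>\lambda$.

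In a small ball $B_{r_0}$ the function $u+\log|X|$ increases along rays. Hence $u_\lambda\le u$ for $\lambda\le|X|\le r_0$. For $|X|\ge r_0$, the function $u+2\log|X|$ is bounded below, whereas $u_\lambda+2\log|X|\le\sup_{B_{r_0}}u+2\log\lambda$. So $\bar\lambda>0$.

Suppose that $\lambda=\bar\lambda<\infty$ and $u_\lambda\not\equiv u$. The measure in (3.1) is then nonnegative and nonzero, so $u>u_\lambda$ for $|X|>\lambda$. At $|X|=\lambda$ the radial derivative of the bracket is $2\lambda^{-1}(|Y|^2-\lambda^2)|X-Y|^{-2a-2}>0$. By Fatou's lemma,
$$\partial_r(u-u_\lambda)>0\quad\text{on }|X|=\lambda.\tag{3.2}$$

Now multiply (3.1) by $|X|^{2a}$. The left side becomes $\Psi(u+2\log|X|)-\Psi(u_\lambda+2\log|X|)$. As $|X|\to\infty$, the rescaled bracket tends to $k(1)-k(|Y|^2/\lambda^2)>0$. Fatou's lemma gives
$$u_\infty>u(0)+2\log\lambda.\tag{3.3}$$

The inequality $u_\lambda\le u$ therefore persists for slightly larger $\lambda$. This follows from (3.2) near the sphere, from (3.3) near infinity, and from compactness in between. It contradicts the definition of $\bar\lambda$. ∎

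*Proof of Proposition 3.2.* If $\bar\lambda(x_0)=\infty$, then $u_\infty=\infty$. If $\bar\lambda(x_0)<\infty$, Lemma 3.1 gives
$$u_\infty=u(x_0)+2\log\bar\lambda(x_0).\tag{3.4}$$
So $\bar\lambda$ is finite everywhere or nowhere. In the second case $a>0$, and $u|_\Pi$ is constant by Lemma A.1(i). The integral over $\Pi$ in (2.2) then diverges, because $2a<N-1$. Thus $\bar\lambda$ is finite everywhere.

By Lemma A.1(ii), after a dilation and a translation we have $e^{u}=\rho J$ on $\Pi$ for some $\rho>0$. No normalization is needed if $\phi$ is already radial. By Lemma 3.1 the lower limit $u_\infty$ is a limit, so $\phi$ is continuous on $\mathbb S^N$ and $u_\infty=\log2\rho$. Then (3.4) gives $\bar\lambda(x_0)^2=1+|x_0|^2$.

Under $\mathcal S$, inversion in this sphere becomes the orthogonal reflection with normal $(1,x_0,0)$. So $\phi$ is invariant under all these reflections. Their normals are dense among the directions in $\mathbb R^N\times\{0\}$. Since $\phi$ is also even, it is radial.

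Differentiating the family of solutions $u(e^\epsilon X)+\epsilon$ shows that $h_1$ solves (1.7), because
$$1+X\cdot\nabla u=(\xi_1-\nabla\xi_1\cdot\nabla\phi)\circ\mathcal S.$$
The other $h_i$ are rotations of $h_1$. For $\lambda<\bar\lambda(0)=1$ we have $\partial_r(u-u_\lambda)\ge0$ on $|X|=\lambda$. This says that $1+X\cdot\nabla u\ge0$ in $B_1$, that is, $h_1\ge0$ on $D$.

Finally, $h_1$ is odd in $\xi_1$ and equals $\rho^a\xi_1$ on $\Sigma$. Hence $h_1=\int_DK_1h_1\,dW_\phi>0$ on $D$. ∎

### 3.3. Monotonicity of radial solutions

For a radial solution $\phi$, set $\mathcal Tf(\xi)=\int_DK_1(\xi,\eta)f(\eta)\,dW_\phi(\eta)$.

**Lemma 3.2.** *Let $f\ge0$ be bounded and continuous on $D$, with $f\le\mathcal Tf$. Then $f\equiv0$ or $f>0$ on $D$.*

*Proof.* Since $K_1$ is symmetric and $\mathcal Th_1=h_1$, we have $\int_D(\mathcal Tf-f)h_1\,dW_\phi=0$. As $h_1>0$, continuity gives $f=\mathcal Tf$. Now use $K_1>0$. ∎

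**Proposition 3.3.** *If $a>-1$ and $c>0$, every radial solution is nonincreasing in $|z|$.*

*Proof.* The continuous function $\zeta=\mathcal R\psi=-\xi_1\psi'(z)$ is odd in $\xi_1$ and in $z$. Since $\mathcal G$ commutes with rotations, (2.1) gives
$$\zeta=\mathcal G(be^{2s\phi}\zeta\,\omega)+c\rho^{b-1}\mathcal R\mathcal G\delta,\qquad \rho=e^\phi|_\Sigma.$$
Let $f=\max(-\zeta,0)$ on $\Omega$ and $f=0$ on $D\setminus\Omega$. This function is continuous. By Lemma 2.1,
$$f\le\int_\Omega K_2f\,dW_\phi\le\mathcal Tf\quad\text{on }\Omega.$$
So $f\le\mathcal Tf$ on $D$. Since $f$ has zeros, Lemma 3.2 gives $f\equiv0$. ∎

## 4. Construction of radial solutions

In this section $a>-1$. For a radial function $\phi$, write $\phi=\log\rho+\chi$ with $\chi|_\Sigma=0$, and set $v=\Psi(\chi)-\Psi(0)$. Then $A\psi+1=\rho^a(Av+1)$.

For $v\le0$, define $f(v)=(1+av)_+^{b/a}$ if $a\ne0$, and $f(v)=e^{bv}$ if $a=0$. For $v>0$, define $f(v)=1+bv$. Then
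$$f\in C^1(\mathbb R),\qquad f\ge0,\qquad f(0)=1,\qquad 0\le f'\le b.$$
If $\chi\le0$, then $f(v)=e^{b\chi}$, and (1.5) is equivalent to
$$Av+1=\tau f(v)+\nu\delta,\qquad v\in\mathcal H_0,\tag{4.1}$$
with
$$\tau=\rho^{2s},\qquad \nu=c\rho^{2s-1}.\tag{4.2}$$

**Proposition 4.1.** *For each $\tau\in[0,1]$ there is exactly one pair $(v_\tau,\nu(\tau))\in\mathcal H_0\times\mathbb R$ solving (4.1). It is $C^1$ in $\tau$, and $(v_1,\nu(1))=(0,0)$. For $\tau<1$,*
$$v_\tau\in C^1(\mathbb S^N),\qquad v_\tau\le0,\qquad 1+av_\tau>0,\qquad \nu(\tau)>0,\qquad \nu'(\tau)<0.$$

*Proof. Step 1: existence and uniqueness.* Let $F'=f$. By Lemma 2.2, the functional
$$\tfrac12\langle Av,v\rangle+\int(v-\tau F(v))\,d\omega$$
is uniformly convex on $\mathcal H_0$. So it has exactly one critical point. Among radial $H^s$ functions, $\mathcal H_0$ is the kernel of $\delta$. Hence the Euler–Lagrange equation is (4.1) for some $\nu$.

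The operator $L=A-\tau f'(v)$ is coercive on $\mathcal H_0$, and $v\mapsto f(v)$ is $C^1$ from $H^s$ to $L^2$. The implicit function theorem gives the $C^1$ dependence on $\tau$. The pair $(0,0)$ solves (4.1) for $\tau=1$.

*Step 2: signs.* The function $\zeta=\mathcal Rv\in L^2$ is odd in $\xi_1$ and in $z$, and
$$\zeta=\mathcal G(\tau f'(v)\zeta\,\omega)+\nu\,\mathcal R\mathcal G\delta.$$
Such functions contain only harmonics of degree at least two. So the operator $\zeta\mapsto\mathcal G(\tau f'(v)\zeta\,\omega)$ has $L^2$ norm at most $b/\Lambda_2<1$ on them. By Lemma 2.1 it preserves nonnegativity on $\Omega$. Summing the Neumann series, we find that $\zeta$ is $\nu$ times a function that is nonnegative on $\Omega$. Thus $v\le0$ if $\nu\ge0$, and $v\ge0$ if $\nu\le0$.

If $\nu\le0$, testing (4.1) with $v$ gives
$$\langle Av,v\rangle=\int(\tau(1+bv)-1)v\,d\omega\le b\int v^2d\omega.$$
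Then $v=0$ by Lemma 2.2, which forces $\tau=1$. So for $\tau<1$ we have $\nu>0$ and $v\le0$.

Now $f(v)$ is bounded, and hence $v\in C^1$. The function $V=1+av$ is clearly positive if $a\le0$. If $a>0$, it is positive because $V=a\,\mathcal G(\tau f(v)\omega+\nu\delta)$.

*Step 3: monotonicity.* Let $\dot v=\partial_\tau v_\tau$. We have $AV=a(Av+1)$ and $f'(v)V=bf(v)$. Therefore
$$L\dot v=f(v)+\nu'\delta,\qquad LV=-2s\tau f(v)+a\nu\delta.\tag{4.3}$$
On $\Sigma$ we have $\dot v=0$ and $V=1$. The first equation gives $\int f(v)\dot v\,d\omega=\langle L\dot v,\dot v\rangle\ge0$. The symmetry of $L$ then gives
$$\nu'=-\int f(v)V\,d\omega-2s\tau\langle L\dot v,\dot v\rangle<0.\qquad∎$$

For $0<\tau<1$, the function $v_\tau$ thus defines a radial solution of (1.5) with $\rho=\tau^{1/(2s)}$ and
$$c=c(\tau):=\nu(\tau)\,\tau^{-(2s-1)/(2s)}.\tag{4.4}$$
By Proposition 4.1, $c(\tau)$ is a decreasing homeomorphism of $(0,1)$ onto $(0,\infty)$.

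The volume of this solution is $\mathcal V=\tau^{N/(2s)}\int f(v)V\,d\omega$, and
$$\frac d{d\tau}\int f(v)V\,d\omega=N\int f(v)\dot v\,d\omega\ge0.$$
So $\mathcal V$ increases strictly from $0$ to $1$ as $\tau$ runs through $(0,1)$.

## 5. Uniqueness and nondegeneracy

**Proposition 5.1.** *For each $c>0$, equation (1.5) has exactly one radial solution. At this solution, (1.7) has no nonzero radial continuous solution.*

### 5.1. The case $a>-1$

Existence was proved in Section 4. Let $\phi$ be any radial solution. By Proposition 3.3 we have $\chi\le0$, so $v\le0$ solves (4.1)–(4.2). If $\tau\ge1$, then
$$\langle Av,v\rangle=\int(\tau f(v)-1)v\,d\omega\le\int(f(v)-1)v\,d\omega\le b\int v^2d\omega.$$
Lemma 2.2 gives $v=0$, and then $\nu=0$. This contradicts $c>0$. Hence $\tau<1$, and $v=v_\tau$ by Proposition 4.1. Since (4.4) determines $\tau$ from $c$, the radial solution is unique.

A radial solution $h$ of (1.7) belongs to $H^s$ and satisfies $Lh=(b-1)\nu\,h|_\Sigma\,\delta$. By (4.3), the function $Y=V+2s\tau\dot v$ satisfies
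$$Y|_\Sigma=1,\qquad LY=(a\nu+2s\tau\nu')\delta.$$
The identity $\langle Lh,Y\rangle=\langle LY,h\rangle$ gives
$$\big[(2s-1)\nu-2s\tau\nu'\big]\,h|_\Sigma=0.$$
The bracket is positive. So $h\in\mathcal H_0$ and $Lh=0$, and coercivity gives $h=0$. ∎

### 5.2. The case $a<-1$

Put $\gamma=-a$, $\ell=\lceil\gamma\rceil\ge2$ and $M=Z^{2s/\gamma}$. Then $b=N+\gamma$ and $2s=N+2\gamma$. By Jensen's inequality, $1\le Z\le M$.

**Lemma 5.1.** *Every radial solution with $c\ge0$ satisfies $e^{2s\phi}\le M$ and $W_\phi\le bM(\omega+\delta)$. Moreover, $M\le4^{\ell-1}$.*

*Proof.* Let $w=e^{-\gamma\phi}$ and $\Theta=\sigma_\phi(\mathbb S^N)$. By (2.1),
$$w(\xi)=\frac1Z\int(1-\xi\cdot\eta)^\gamma\,d\sigma_\phi(\eta),\qquad \int w\,d\omega=\Theta.$$
The measure $\sigma_\phi$ has barycentre zero, so Jensen's inequality gives $w\ge\Theta/Z$. It also gives $\Theta\ge\int w^{-b/\gamma}d\omega\ge\Theta^{-b/\gamma}$, so $\Theta\ge1$. Thus $e^{2s\phi}=w^{-2s/\gamma}\le M$. On $\Sigma$,
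$$ce^{(2s-1)\phi}=\sigma_\phi(\Sigma)/w\le Z\le M.$$
This proves the bound on $W_\phi$.

By Hölder's inequality and the beta integral,
$$Z^{\ell/\gamma}\le\int(1-z)^\ell d\omega=\prod_{i=1}^{\ell-1}\frac{N+2i}{N+i}\le\Big(1+\frac1y\Big)^{\ell-1},\qquad y=\frac{N+\ell}\ell.$$
We have $2s/\ell\le y+1$, and $(1+1/y)^{y+1}\le4$ for $y\ge1$. Hence $M\le4^{\ell-1}$. ∎

**Lemma 5.2.** *Let $W$ be a radial measure with $0\le W\le bM(\omega+\delta)$. If $h$ is radial and continuous and $Ah=hW$, then $h=0$.*

*Proof.* Let $Y_j(z)$ be the zonal harmonics, orthonormal in $L^2(\omega)$. They satisfy $zY_j=e_{j+1}Y_{j+1}+e_jY_{j-1}$, where
$$4e_j^2=1-\frac{(N-1)(N-3)}{(2j+N-1)(2j+N-3)}.$$
For $N\ge3$ the sequence $e_j$ is nondecreasing. Hence $|Y_j(0)|\le1$, and $\int Y_j^2\,dW\le2bM$.

Put $I=\int h^2dW$. By (1.4), $\Lambda_j<0$ for even $j\le\ell$. Since $h=\mathcal G(hW)$, the Cauchy–Schwarz inequality gives
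$$I=\sum_{j\text{ even}}\frac1{\Lambda_j}\Big(\int Y_jh\,dW\Big)^2\le2MI\sum_{j>\ell}q_j,\qquad q_j=\frac b{|\Lambda_j|}.\tag{5.1}$$
We have $(\ell-\gamma)(\gamma-\ell+1)\le\frac14$, $b\ge\ell$ and $\binom{2\ell}\ell\ge4^\ell/(2\ell)$. Therefore
$$q_{\ell+1}=\prod_{i=1}^\ell\frac{|i-\gamma|}{i+b}\le\frac{(\ell-1)!\,\ell!}{4\,(2\ell)!}\le\frac{4^{-\ell}}2.$$
For $j>\ell$ we have $(j+b)q_{j+1}=(j-\gamma)q_j$, that is,
$$(2s-1)q_j=(j-1+b)q_j-(j+b)q_{j+1}.$$
Summing, and using $\ell+b<2s+1$ and $2s>5$, we get
$$\sum_{j>\ell}q_j\le\frac{\ell+b}{2s-1}\,q_{\ell+1}\le\frac32\,q_{\ell+1}.$$
Now (5.1) and Lemma 5.1 give $I\le\frac38I$. So $hW=0$, and $h=0$. ∎

*Proof of Proposition 5.1 for $a<-1$.* The assertion about (1.7) follows from the two lemmas.

Let $\phi_1,\phi_2$ be radial solutions with the same $c$. By the mean value theorem and the bounds in the proof of Lemma 5.1, the function $h=\Psi(\phi_1)-\Psi(\phi_2)$ satisfies the hypotheses of Lemma 5.2. So $\phi_1=\phi_2$.

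For existence, consider the set of $c\in[0,\infty)$ for which there is a radial solution. It contains $0$, with $\phi=0$.

This set is open by the implicit function theorem. Indeed, on radial continuous functions, $h\mapsto h-\mathcal G(hW_\phi)$ is an injective compact perturbation of the identity.

It is also closed. For bounded $c$, Lemma 5.1 bounds $w=e^{-\gamma\phi}$ away from zero, and (2.1) then bounds $w$ in $C^1$. The Arzelà–Ascoli theorem applies. ∎

### 5.3. Proofs of the classification theorems

*Proof of Theorem 1.1.* The first assertion is Proposition 5.1. Part (1) follows from it and Proposition 3.2. Part (3) follows from Section 4.

For (2), let $h$ be an even continuous solution of (1.7). After subtracting a combination of the $h_i$, we may assume that $\int hh_i\,dW_\phi=0$ for all $i$. Let $\tilde h$ be the part of $h$ that is odd in $\xi_1$. Then $\tilde h=\mathcal T\tilde h$ on $D$, so $|\tilde h|\le\mathcal T|\tilde h|$.

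Since $\int_D\tilde hh_1\,dW_\phi=0$, the function $\tilde h$ has a zero in $D$. By Lemma 3.2, $\tilde h\equiv0$. The same argument applies in every direction of $\mathbb R^N\times\{0\}$. So $h$ is radial, and $h=0$ by Proposition 5.1. ∎

*Proof of Corollary 1.1.* Existence and uniqueness follow from Theorem 1.1 and Section 2.2. A radial conformal Einstein metric on the ball is a geodesic ball in a space form. If its boundary is minimal, it is a hemisphere, and $\phi_c$ is constant. This is incompatible with (1.5) for $c>0$. ∎

*Proof of Theorem 1.2.* Combine Propositions 3.1, 3.2 and 5.1. ∎

## 6. Sharp inequalities

We show by concentration-compactness that extremals exist, and then identify them by Theorem 1.1.

We use Hersch's normalization. An even, finite, nonatomic measure on $\mathbb S^N$ can be given barycentre zero by a Möbius transformation preserving $\{z>0\}$. To see this, apply the usual degree argument to the conformal dilations with poles on $\Sigma$. These preserve evenness, so the barycentre stays in $\mathbb R^N\times\{0\}$.

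*Proof of Theorem 1.3(1).* Put $\|w\|^2=\langle Aw,w\rangle$, $p_0=N/a$ and $p_1=(N-1)/a$. Both exponents exceed $2$. Write the right side of (1.10) as $F=F_0+F_1$. Let $\mathcal M,\mathcal M_0,\mathcal M_1$ be the suprema of $F,F_0,F_1$ over even $w$ with $\|w\|=1$. The norm and the three functionals are Möbius invariant.

By Lemma A.2(i) and duality, $\mathcal M_0$ is attained at a constant and $\mathcal M_1$ at a multiple of $\mathcal G\delta$. Both functions are positive, so
$$\mathcal M>\max(\mathcal M_0,\mathcal M_1).\tag{6.1}$$

*Step 1: existence of a maximizer.* Take a maximizing sequence $w_j\rightharpoonup w$ such that $|w_j|^{p_0}\omega$ has barycentre zero and converges weakly to a measure $\pi$.

Suppose that $w=0$. Let $\chi_1,\chi_2$ be smooth and even, with $\chi_1^2+\chi_2^2=1$. The pseudodifferential operator $\chi_1A\chi_1+\chi_2A\chi_2-A$ has order less than $2s$. Hence $\|\chi_1w_j\|^2+\|\chi_2w_j\|^2\to1$. By Minkowski's inequality,
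$$F(w_j)\le F(\chi_1w_j)+F(\chi_2w_j)\le\mathcal M+o(1).$$
So Minkowski's inequality for $\chi_1^2+\chi_2^2$ in $L^{p_0/2}(\pi)$ is an equality, and $\chi_1^2$ is constant $\pi$-almost everywhere.

Taking $\chi_1^2=\frac12+\frac14\xi_i$ for $i\le N$, and using the barycentre condition, we see that $\pi$ is supported in the two poles. Now choose $\chi_1=1$ near the poles and $\chi_2=1$ near $\Sigma$. Then
$$F(w_j)\le\mathcal M_0\|\chi_1w_j\|^2+\mathcal M_1\|\chi_2w_j\|^2+o(1),$$
which contradicts (6.1). Hence $w\ne0$.

Along a subsequence, the Brezis–Lieb lemma gives
$$F(w_j)\le F(w)+F(w_j-w)+o(1)\le F(w)+\mathcal M(1-\|w\|^2)+o(1).$$
Thus $F(w)=\mathcal M\|w\|^2$.

*Step 2: positivity and continuity.* Let $w\ne0$ be any even function with $F(w)=\mathcal M\|w\|^2$. Then $w=\mathcal G\sigma$, where
$$\mathcal M\sigma=\mathcal V_c^{2s/N}\|w\|_{L^{p_0}(\omega)}^{2-p_0}|w|^{p_0-2}w\,\omega+\nu_c\|w\|_{L^{p_1}(\delta)}^{2-p_1}|w|^{p_1-2}w\,\delta.\tag{6.2}$$
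For $\tilde w=\mathcal G|\sigma|$, Hölder's inequality gives
$$\|\tilde w\|^2=\int\tilde w\,d|\sigma|\le\mathcal M^{-1}\sqrt{F(w)F(\tilde w)}\le\|w\|\,\|\tilde w\|.$$
So $\iint k\,d|\sigma|\,d|\sigma|\le\iint k\,d\sigma\,d\sigma$. Since $k>0$, the measure $\sigma$ has one sign. We may assume $w>0$.

We next use regularity lifting, as in [CLO, Li]. Write $\sigma=V_0w\,\omega+V_1w\,\delta$, with $V_0\in L^{N/(2s)}(\omega)$ and $V_1\in L^{(N-1)/(2s-1)}(\delta)$. For $0<r\le a$, let $\mathcal X_r=L^{N/r}(\omega)\times L^{(N-1)/r}(\delta)$. By Lemma A.2(ii), the operator
$$\mathcal Kh=\mathcal G\big(\mathbf 1_{\{w>R\}}\,h\,(V_0\omega+V_1\delta)\big)$$
is a contraction on both $\mathcal X_a$ and $\mathcal X_r\subset\mathcal X_a$ when $R$ is large. Since $w-\mathcal Kw$ is bounded, $w\in\mathcal X_r$. As $r$ is arbitrary, $w=\mathcal G\sigma$ is continuous.

*Step 3: identification.* By (6.2), a multiple of $w$ equals $e^{a\phi}$, where $\phi$ solves (1.5) with some constant $c'>0$. Theorem 1.1(1) determines both norms of $e^{a\phi}$. Comparing the two coefficients in (6.2) gives
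$$\nu_{c'}\mathcal V_{c'}^{-2s/N}=\nu_c\mathcal V_c^{-2s/N}.$$
By Theorem 1.1(3), $c'=c$. For $w=e^{a\phi}$, both sides of (1.10) equal $\mathcal V_c+c\rho_c^{N-1}$. Hence $\mathcal M=1/a$, and the equality cases are as stated. ∎

*Proof of Theorem 1.3(2).* The identity $\nu_c+\mathcal V_c=1$ is the mass condition in (2.1). We have $I_\theta=(1-\theta)I_0+\theta I_1$. Both terms are invariant under our Möbius transformations and under adding constants.

We first bound $I_1$ from below. For smooth $\phi$, let $\sigma=F\delta$ be the probability measure with $F$ proportional to $e^{(N-1)\phi}$. By the Cauchy–Schwarz inequality and Lemma A.3(i),
$$\int\phi\,d\sigma-\int\phi\,d\omega\le\frac12\langle A\phi,\phi\rangle+\frac12\int\mathcal G\sigma\,d\sigma+C\le\frac12\langle A\phi,\phi\rangle+\frac1{N-1}\int F\log F\,d\delta+C.$$
This says that $I_1(\phi)\ge-C$, and the bound extends to $H^{N/2}$ by density. Also $I_0\ge0$ by Lemma A.3(ii).

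So $I_0$ is bounded along a minimizing sequence for $I_\theta$. Normalize the sequence so that $\int\xi e^{N\phi_j}d\omega=0$ and $\int\phi_j\,d\omega=0$. By Lemma A.3(iii) it is bounded in $H^{N/2}$. The lower bounds for $I_0$ and $I_1$, applied to multiples of $\phi_j$, bound $e^{\phi_j}$ in every $L^q(\omega)$ and $L^q(\delta)$. The exponential integrals therefore converge along a subsequence, and a minimizer exists.

Normalize any minimizer by $\int e^{N\phi}d\omega=1-\theta$. It satisfies (1.5) with some $c'>0$. It is continuous, because the densities of $\sigma_\phi$ are square integrable. Theorem 1.1 gives $\mathcal V_{c'}=1-\theta=\mathcal V_c$, so $c'=c$. By Theorem 1.1(1) and invariance, all solutions are minimizers. ∎

## Appendix A. Technical lemmas

**Lemma A.1** ([Li, Lemmas 5.7 and 5.8]). *Let $f\in C(\mathbb R^d)$ be positive, and set*
$$f_{x,\lambda}(y)=\frac{\lambda^2}{|y-x|^2}\,f\Big(x+\frac{\lambda^2(y-x)}{|y-x|^2}\Big).$$

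(i) *If $f_{x,\lambda}(y)\le f(y)$ whenever $|y-x|>\lambda>0$, then $f$ is constant.*

(ii) *If for each $x$ there is $\lambda>0$ with $f_{x,\lambda}\equiv f$, then $f(y)=C(\varepsilon^2+|y-x_0|^2)^{-1}$ for some $C,\varepsilon>0$ and $x_0\in\mathbb R^d$.*

**Lemma A.2.** *Let $0<2a<N-2$ and $d,d'\in\{N-1,N\}$, with $\mathbb S^{N-1}=\Sigma$.*

(i) ([Lb]) *Constants maximize $\iint|\xi-\eta|^{-2a}f(\xi)f(\eta)$ on the unit sphere of $L^{d/(d-a)}(\mathbb S^d)$.*

(ii) *For $0<r<2a$, the kernel $|\xi-\eta|^{-2a}$ maps $L^{d/(d-2a+r)}(\mathbb S^d)$ boundedly into $L^{d'/r}(\mathbb S^{d'})$.*

Part (ii) is the Hardy–Littlewood–Sobolev inequality when $d=d'$. Otherwise it is the trace theorem of Adams [Ad] or its dual.

**Lemma A.3.** *Let $a=0$.*

(i) ([Be, CL1]) *Every probability density $F$ on $(\Sigma,\delta)$ satisfies*
$$-\iint\log|\xi-\eta|\,F(\xi)F(\eta)\,d\delta\,d\delta\le\frac1{N-1}\int F\log F\,d\delta+C.$$

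(ii) ([Be]) *$I_0\ge0$ on $H^{N/2}(\mathbb S^N)$, and $I_0$ is Möbius invariant.*

(iii) ([CY]) *For each $\kappa>\frac12$ there is $C_\kappa$ such that, whenever $\int\xi e^{N\phi}d\omega=0$,*
$$\frac1N\log\int e^{N\phi}d\omega\le\frac\kappa2\langle A\phi,\phi\rangle+\int\phi\,d\omega+C_\kappa.$$
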